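\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\title{The classification of $\mathcal{AK}_2$-manifolds\\ and the structure of $\mathcal{AK}_3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1} : \\}{\hfill$\blacksquare$\par\medskip}
\newcommand{\AK}{\mathcal{AK}}
\newcommand{\V}{\mathcal V}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fr}{\mathfrak}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cyc}{\mathfrak S}
\newcommand{\tD}{\tilde D}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\maketitle
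\begin{abstract}
We classify locally, in every dimension, the almost K\"ahler manifolds subject to Gray's second
curvature condition. They are built from twistor spaces, flag domains of depth two and totally
geodesic holomorphic maps to the Siegel space. Allowing arbitrary holomorphic maps gives, on a dense
open set, all solutions of the weaker third condition with non-degenerate Nijenhuis tensor. With no
non-degeneracy assumption, we show that a complete Einstein $\AK_3$-manifold is K\"ahler.
\end{abstract}
\tableofcontents

\section{Introduction}
An almost Hermitian manifold $(M^{2n},g,J)$ is called almost K\"ahler when $\omega=g(J\cdot,\cdot)$
is symplectic. Much of the work on these manifolds is driven by Goldberg's conjecture \cite{Go}, which
predicts that $J$ is integrable if $M$ is compact and $g$ is Einstein. Sekigawa \cite{Se} settled the
case of non-negative scalar curvature; as far as we know, the negative case is open. Compactness
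matters. There are local Ricci-flat counterexamples \cite{NP,Ar,CN}, and complete ones on symmetric
spaces of non-compact type \cite{ADM}.

Gray \cite{Gr} introduced two classes $\AK_2\subseteq\AK_3$ of almost K\"ahler manifolds. In $\AK_3$
the curvature tensor is $J$-invariant, and in $\AK_2$ the curvature operator preserves the type of
complex $2$-forms. In dimension $4$ both were classified by Apostolov, Armstrong and Dr\u aghici
\cite{AAD1,AAD2}. In higher dimensions Nagy \cite{N1,N2} proved that on an $\AK_2$-manifold the first
canonical Hermitian connection has parallel torsion, and left open the classification of almost
K\"ahler manifolds with parallel torsion. In \cite{N3} he reduced the class $\AK_3$ to these and to the
special $\AK_3$-manifolds (see section 4), which also remained undetermined. More recently, Murphy and
Nagy \cite{MN} classified Riemannian $3$-symmetric spaces. This covers the case in which the curvature
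of the canonical connection is parallel as well as its torsion.

The purpose of this paper is to solve the classification problem of \cite{N2}, with no homogeneity
assumption, and to carry the solution over to the class $\AK_3$. Three families occur, all described
in section 2:
\begin{itemize}
\item the manifolds $M(B,\tau)=B\times\R^{2k}$, attached to a K\"ahler manifold $B$ and a holomorphic
map $\tau$ from $B$ to the Siegel space $\fr H_k$, $k\ge0$;
\item the twistor spaces of quaternionic K\"ahler manifolds of negative scalar curvature;
\item the flag domains of depth two, which are homogeneous under non-compact simple Lie groups.
\end{itemize}
Products and isomorphisms are always those of almost Hermitian manifolds.

\begin{teo}\label{t1}
An almost K\"ahler manifold is in the class $\AK_2$ if and only if each of its points has a
neighbourhood isomorphic to an open subset of a product
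$$M(B,\tau)\times M_1\times\dots\times M_p,\qquad p\ge 0,$$
where $\tau$ is totally geodesic and each $M_j$ is the twistor space of a quaternionic K\"ahler
manifold of negative scalar curvature or a flag domain of depth two.
\end{teo}
K\"ahler factors are contained in $B$. The totally geodesic complex submanifolds of $\fr H_k$ are known
from Satake's work \cite{Sa}. Theorem \ref{t1} is the almost K\"ahler counterpart of Nagy's structure
theorem for nearly K\"ahler manifolds \cite{N0}.

For the larger class, recall that the K\"ahler nullity is $\{x:\nabla_xJ=0\}$. We call the Nijenhuis
tensor $N_J$ non-degenerate if $N_J(x,\cdot)\neq0$ for every tangent vector $x\ne0$.

\begin{teo}\label{t2}
Let $M$ be in the class $\AK_3$. Near each point of a dense open subset, $M$ is isomorphic to an open
subset of $M_0\times M_1\times\dots\times M_p$, where $M_1,\dots,M_p$ are as in theorem \ref{t1} and :\\
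(i) in $M_0$ the orthogonal complement of the K\"ahler nullity is integrable, with flat K\"ahler leaves;\\
(ii) if $N_J$ is non-degenerate, or if the K\"ahler nullity is integrable, one can take $M_0=M(B,\tau)$.\\
Conversely, $M(B,\tau)\times M_1\times\dots\times M_p$ is in $\AK_3$ for every holomorphic $\tau$.
\end{teo}
In dimension $4$ a non-zero Nijenhuis tensor is non-degenerate, and one recovers the local
classification of \cite{AAD2}. We do not give a normal form for $M_0$ when its K\"ahler nullity is not
integrable (see remark \ref{r1}). No such restriction is needed for the following application.

\begin{teo}\label{t3}
A connected $\AK_3$-manifold is K\"ahler in each of the following cases :\\
(i) it is Einstein with non-zero scalar curvature;\\
(ii) it is complete with non-negative Ricci curvature;\\
(iii) it is locally symmetric.\\
In particular, complete Einstein $\AK_3$-manifolds are K\"ahler, and Goldberg's conjecture holds in the
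class $\AK_3$.
\end{teo}
The Einstein case had been treated for the class $\AK_2$ in \cite{N1,N2}, and in dimension $4$ in
\cite{Ar,AAD2}. The Ricci-flat examples of \cite{AAD2} show that one can drop neither the condition on
the scalar curvature in (i) nor completeness in (ii). By \cite{ADM}, (i) and (iii) fail without Gray's
condition. Part (iii) contains the results on real and complex space forms of \cite[theorem 1.3]{N2}.

The plan is the following. Section 2 fixes notation, collects the basic identities and describes the
models. In section 3 we treat parallel torsion, by averaging the curvature over the stabiliser of the
torsion. This produces a Lie algebra even when the manifold has no symmetry. Section 4 deals with
special $\AK_3$-manifolds, the main point being the flatness statement in theorem \ref{t2}. The
theorems are proved in section 5. The results of \cite{N1,N2,N3} that we need are proved again along the
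way.

\section{Preliminaries}
Let $(M^{2n},g,J)$ be almost K\"ahler, with Levi-Civita connection $\nabla$. The first canonical
Hermitian connection is $D=\nabla+\eta$, where $\eta_x=\frac12(\nabla_xJ)J$. Its torsion $T$ is a
non-zero constant multiple of $N_J$, and $D$ is the only Hermitian connection whose torsion has no
$(1,1)$-part \cite{Ga}. We write $R(x,y)=[D_x,D_y]-D_{[x,y]}$ and $R(x,y,z,u)=\la R(x,y)z,u\ra$, and use
the same conventions for the Riemannian curvature $R^g$.

All tensors, including $g=\la\cdot,\cdot\ra$, are extended complex multilinearly. The letters
$U,V,W,X,Y,Z$ denote vectors in $E=T^{1,0}M$, and $\{e_a\}$ is a unitary basis of $E$. For
$F\subseteq E$, we denote by $F_\R$ the space of real vectors in $F\oplus\bar F$. One has
$T(E,\bar E)=0$ and $T(E,E)\subseteq\bar E$, while $\eta_Z$ maps $E$ to $\bar E$ and kills $\bar E$. Put
$N(X,Y,Z)=\la T(X,Y),Z\ra$. With $\cyc$ the cyclic sum over $X,Y,Z$, the equation $d\omega=0$ gives
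\begin{equation}\label{cy}
\cyc\,N(X,Y,Z)=0,\qquad \la\eta_ZX,Y\ra=-N(X,Y,Z).
\end{equation}

\begin{defi}
$M$ is in the class $\AK_3$ if $R^g(\bar X,Y,Z,U)$ vanishes identically. It is in the class $\AK_2$ if
$R^g(X,Y,Z,U)$ vanishes identically too.
\end{defi}
These are Gray's identities, written in complex form. From
\begin{equation}\label{RR}
R^g(x,y)=R(x,y)-(D_x\eta)_y+(D_y\eta)_x-\eta_{T(x,y)}+[\eta_x,\eta_y]
\end{equation}
and \eqref{cy} one reads off
\begin{align}
R^g(\bar X,Y,Z,U)&=(D_{\bar X}N)(Z,U,Y),\nonumber\\
R^g(X,Y,Z,U)&=(D_XN)(Z,U,Y)-(D_YN)(Z,U,X),\label{g2}\\
R^g(\bar X,\bar Y,Z,U)&=\la T(\bar X,\bar Y),T(Z,U)\ra.\label{g1}
\end{align}
Thus $M$ is in $\AK_3$ exactly when $D_{\bar X}N=0$ for all $X$, and $DT=0$ implies that $M$ is in
$\AK_2$. The next two lemmas are essentially contained in \cite{N3}.

\begin{lema}
On an $\AK_3$-manifold $R(X,Y)=0$, and
\begin{gather}
R(X,\bar Z,Y,\bar W)-R(Y,\bar Z,X,\bar W)=\sum_aN(X,Y,e_a)\overline{N(Z,e_a,W)},\label{b1}\\
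R(X,\bar Z,Y,\bar W)-R(X,\bar W,Y,\bar Z)=\sum_aN(X,e_a,Y)\overline{N(Z,W,e_a)},\label{b1c}\\
\cyc\,(D_XN)(Y,Z,U)=0,\label{b2}\\
\cyc\,R(T(X,Y),Z)=0,\label{b3}\\
(D_XR)(Y,\bar Z)=(D_YR)(X,\bar Z).\label{b4}
\end{gather}
\end{lema}
\begin{pf}
The first Bianchi identity for $D$, applied to $X,Y,\bar Z$, is
$$R(X,Y)\bar Z+R(Y,\bar Z)X-R(X,\bar Z)Y=T(T(X,Y),\bar Z)+(D_{\bar Z}T)(X,Y).$$
Its $\bar E$-component gives $R(X,Y)=0$. Its $E$-component is \eqref{b1}, whose conjugate is
\eqref{b1c}. The same identity applied to $X,Y,Z$ gives \eqref{b2}. Since $R$ has type $(1,1)$, the
second Bianchi identity for $X,Y,Z$ and for $X,Y,\bar Z$ reduces to \eqref{b3} and \eqref{b4}.
\end{pf}

Let $H=\{X\in E:N(\cdot,\cdot,X)=0\}$, so that $H_\R$ is the K\"ahler nullity. Its Hermitian orthogonal
complement $\V$ is spanned by $T(\bar E,\bar E)$. For $X\in H$ and $V,W\in\V$ put
$$\gamma_X(V,W)=N(X,V,W)=-N(V,X,W).$$
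By \eqref{cy}, each $\gamma_X$ is symmetric and $T(H,H)=0$. Hence the only components of $N$ are
$\gamma$ and the restriction of $N$ to $\V$. The rank of $H$ is locally constant on a dense open set.

\begin{lema}\label{leaf}
Let $M$ be in $\AK_3$, with $H$ of constant rank. Then :\\
(i) $N$, $H$ and $\V$ are $D$-parallel in the directions of $\V_\R$;\\
(ii) $\V_\R$ is integrable, and its leaves are almost K\"ahler manifolds whose canonical connection is
the restriction of $D$ and has parallel torsion;\\
(iii) for $X\in H$ and $U,V,W\in\V$ we have
$R(X,\bar V,W,\bar U)=\overline{N(V,T(\bar X,\bar W),U)}$.
\end{lema}
\begin{pf}
We have $D_{\bar X}N=0$ and $R(\bar X,\bar Y)=0$, so the Ricci identity gives $D_{T(\bar X,\bar Y)}N=0$.
This proves (i). As $T$ takes values in $\V_\R$, (ii) follows. For (iii), apply \eqref{b1} and note that
$R(W,\bar V)$ preserves $H$.
\end{pf}

Two standard facts will be used repeatedly.
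\begin{lema}\label{split}
(i) If $E$ is an orthogonal sum of $D$-parallel subbundles and $N$ is the sum of its restrictions to
them, then $M$ is locally the corresponding product of almost K\"ahler manifolds.\\
(ii) Let $R^1$ be an algebraic curvature tensor on a Euclidean space, whose values preserve the summands
of an orthogonal decomposition $\bigoplus\fr p_i$. Then $R^1(\fr p_i,\fr p_j)=0$ and
$R^1(\fr p_i,\fr p_i)\fr p_j=0$ for $i\neq j$.
\end{lema}
\begin{pf}
In (i), $\eta$ is also the sum of its restrictions. So the distributions are $\nabla$-parallel, and the
restriction of $J$ to each is parallel along the others. Now apply de Rham's theorem. In (ii), the first
claim follows from pair symmetry, and the second from the first and the Bianchi identity.
\end{pf}

We end the section with the three families of models.

\medskip\noindent{\bf The manifolds $M(B,\tau)$.}
Let $\fr H_k$ be the Hermitian symmetric space of complex structures $j$ on $\R^{2k}$ compatible with
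the standard symplectic form $\omega_0$. Its tangent vectors at $j$ are the elements of
$\fr{sp}(2k,\R)$ anticommuting with $j$, and we take right multiplication by $j$ as complex structure.
For a K\"ahler manifold $B$ and a holomorphic map $\tau:B\to\fr H_k$, let $M(B,\tau)$ be
$B\times\R^{2k}$ with
$$\omega=\omega_B+\omega_0,\qquad J_{(b,v)}=J_B\oplus\tau(b).$$
For $k=1$ and $B$ a Riemann surface these are the examples of \cite{AAD1,AAD2}; see also \cite{CN}.
Homogeneous members of the family appear in \cite{MN} as spaces of type III.

\begin{lema}\label{model}
$M(B,\tau)$ is in $\AK_3$. Its torsion is parallel if and only if $\tau$ is totally geodesic.
\end{lema}
\begin{pf}
Put $S=\frac12(d\tau)\tau$. The connection $d+S$ on the trivial bundle $B\times\R^{2k}\to B$ preserves
$\omega_0$ and $\tau$, and induces the Levi-Civita connection on $\tau^*T\fr H_k$. The pull-back of
$\nabla^B\oplus(d+S)$ is a Hermitian connection on $M(B,\tau)$. The only component of its torsion is
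$T(x,v)=S_xv$, for $x\in TB$ and $v\in\R^{2k}$. Holomorphy of $\tau$ means $S_{Jx}=S_x\tau$, so this
torsion has no $(1,1)$-part and the connection is $D$. Therefore $D_vT=0$, and $D_xT$ is given by
$\frac12(\nabla_xd\tau)\tau$. This proves the second claim. The Hessian $\nabla d\tau$ of a holomorphic
map between K\"ahler manifolds is complex bilinear, so $D_{\bar X}N=0$.
\end{pf}

\noindent{\bf Twistor spaces.}
Let $Q$ be quaternionic K\"ahler of negative scalar curvature, with quaternionic bundle $\mathcal Q$. In
dimension $4$ this means that $Q$ is Einstein and that its Weyl tensor vanishes on
$\mathcal Q=\Lambda^+$. The twistor space is the sphere bundle of complex structures in $\mathcal Q$. It
carries the submersion metrics with round fibres of arbitrary constant radius. It also carries two almost
complex structures, which are tautological on horizontal vectors and opposite on the fibres. Exactly
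one of the resulting pairs is almost K\"ahler, and it is in $\AK_2$ \cite{DM,DM2,AGI}. This is the
structure we always use.

\medskip\noindent{\bf Flag domains of depth two.}
Let $G$ be a connected, centre-free, non-compact simple Lie group, with Lie algebra $\fr s$ and Killing
form $\kappa$. Suppose given a grading
$$\fr s_\C=\fr s^{-2}\oplus\fr s^{-1}\oplus\fr s^0\oplus\fr s^1\oplus\fr s^2,\qquad
\overline{\fr s^l}=\fr s^{-l}\ne0,$$
such that multiplication by $(-1)^l$ on $\fr s^l$ is a Cartan involution of $\fr s$. Such gradings come
from marking, in the Dynkin diagram, one node with coefficient $2$ in the highest root or two nodes with
coefficient $1$. Let $G^0$ be the compact connected subgroup with Lie algebra $\fr s\cap\fr s^0$. Choose
$\zeta$ in the centre of this algebra with $-i\ad\zeta$ positive on $\fr s^1\oplus\fr s^2$. On $G/G^0$
put
$$E=\fr s^1\oplus\fr s^{-2},\qquad\omega(x,y)=\kappa([\zeta,x],y).$$
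This is an invariant almost K\"ahler structure, which we call a flag domain of depth two. It is a
$3$-symmetric space, compare \cite{WG}. Since $[E,\bar E]\subseteq\fr s^0$, the canonical connection of
the reductive space $G/G^0$ is $D$. Hence $DT=0$, and the structure is in $\AK_2$.

\section{Almost K\"ahler manifolds with parallel torsion}
In this section $DT=0$, and we work on a simply connected neighbourhood of a point $o$. Let $K$ be the
identity component of the stabiliser of $(g,J,T)$ in $GL(T_oM)$, and $\fr k$ its Lie algebra. The group
$K$ is compact and contains the holonomy group of $D$, so $K$-invariant objects at $o$ extend to parallel
ones. Define
$$R^0=\int_Kk\cdot R_o\,dk,\qquad R^1=R-R^0,$$
using normalised Haar measure. Splitting the curvature into an invariant part and an algebraic curvature
tensor is an idea that we take from Cleyton and Swann \cite{CS}.

The tensor $R^0$ is $K$-invariant, of type $(1,1)$ and $\fr k$-valued. As $T$ is $K$-invariant, $R^0$
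inherits from $R$ the Bianchi identities
$$\cyc\,R^0(x,y)z=\cyc\,T(T(x,y),z),\qquad \cyc\,R^0(T(x,y),z)=0.$$
The second holds for $R$ by \eqref{b3} and because $R$ has type $(1,1)$. It follows that $R^1$ is at each
point a $\fr k$-valued algebraic curvature tensor satisfying \eqref{b3}. It also follows that Nomizu's
bracket \cite{No}
$$[\xi,x]=\xi x,\qquad[x,y]=-T(x,y)-R^0(x,y)\qquad(\xi\in\fr k,\ x,y\in T_oM)$$
makes $\fr g=\fr k\oplus T_oM$ a Lie algebra. The decomposition $\fr g_\C=\fr k_\C\oplus E\oplus\bar E$
is a $\mathbb Z_3$-grading. The general structure theory of such algebras is given in \cite{MN}. In our
case there is a short direct argument.

\begin{pro}\label{alg}
There is an orthogonal $K$-invariant decomposition
$$E=E_0\oplus E_B\oplus E_F\oplus E_S,\qquad E_S=E_1\oplus\dots\oplus E_p,$$
such that $N$ is the sum of its restrictions to $E_B\oplus E_F,E_1,\dots,E_p$, and :\\
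(i) the only components of $N$ on $E_B\oplus E_F$ are $N(X,V,W)=-N(V,X,W)=\beta_X(V,W)$, where
$\beta:E_B\to S^2E_F^*$ is injective and the forms $\beta_X$ have no common kernel;\\
(ii) $R^0(V,\cdot)=0$ for $V\in E_F$, and $R^0(E_B,\bar Y)E_B\neq0$ for $0\ne Y\in E_B$;\\
(iii) on $E_S$ we have $N(X,Y,Z)=\Psi(X,Y,hZ)$. Here $h$ is a $K$-invariant, invertible Hermitian
endomorphism with positive and negative subspaces $E^+$ and $E^-$, and $\Psi$ is a $3$-form in
$\Lambda^2(E^+)^*\wedge(E^-)^*$ with $\Psi(X,\cdot,\cdot)\ne0$ for $X\neq0$;\\
(iv) for $j\geq1$, the restrictions of $g,J,T,R^0$ to $(E_j)_\R$ are the metric, almost complex
structure, torsion and curvature of a flag domain of depth two at its origin.
\end{pro}
\begin{pf}
{\it Step 1 : the kernel of the Killing form.} The Killing form $\kappa_{\fr g}$ is negative definite on
$\fr k$. Its kernel is a graded ideal, hence equals $F_\R$ for some $F\subseteq E$. Thus $[F,\bar E]=0$
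and $[F,E]\subseteq\bar F$. Let $V,W\in F$ and $U=\overline{[V,W]}$. The Jacobi identity gives $[U,E]=0$.
Then \eqref{cy} gives $0=N(V,W,U)=-|U|^2$, so $F_\R$ is abelian.

Let $E'$ be the orthogonal complement of $F$ in $E$. We have $N(F,E,E')=0$. By \eqref{cy} it follows that
$N(E',E',F)=0$, and that $\beta_X(V,W)=N(X,V,W)$ is symmetric for $X\in E'$ and $V,W\in F$. In particular
$\fr g'=\fr k\oplus E'_\R$ is a subalgebra. The trace form of its representation on $\fr g$ is
non-degenerate, so it is reductive \cite[I.6.4]{Bo}. If $X\in E'$ is central in $\fr g'_\C$, then $\ad X$
has square zero on $\fr g_\C$ and commutes with $\ad\fr g'$. Hence $\kappa_{\fr g}(X,\fr g')=0$ and $X=0$.
The centre of $\fr g'$ is graded, so it lies in $\fr k$. Therefore the semisimple part of $\fr g'$ is
$\fr s=\fr k'\oplus E'_\R$, where $\fr k'=\fr k\cap\fr s$.

{\it Step 2 : the semisimple part.} Extend $\omega$ by zero on $\fr k$. By \eqref{cy} it is a
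$2$-cocycle. Let $\kappa$ be the Killing form of $\fr s$. Whitehead's lemma gives $\zeta\in\fr s$ with
$\omega(x,y)=\kappa([\zeta,x],y)$ on $\fr s$. The centraliser of $\zeta$ in $\fr s$ is the kernel $\fr k'$
of $\omega$. So $\zeta$ is central in $\fr k'$, and $E'_\R=[\zeta,\fr s]$. Let $\fr s_j$ be the simple
ideals of $\fr s$ and $\zeta_j\in\fr k'$ the components of $\zeta$. Then
$\fr s_j=\fr k_j\oplus(E_j)_\R$, where $\fr k_j=\fr k\cap\fr s_j$ and $E_j=[\zeta_j,E']$. With
$h=-i\ad\zeta$ we have
$$\la X,\bar Y\ra=\kappa(hX,\bar Y),\qquad N(X,Y,Z)=\Psi(X,Y,hZ)\quad\text{on }E',$$
where $\Psi=-\kappa([\cdot,\cdot],\cdot)$. In particular the $E_j$ are mutually orthogonal.

A maximal abelian subalgebra of $\fr k'$ contains $\zeta$, so it is a Cartan subalgebra of $\fr s$. Hence
$E'$ has a unitary basis of root vectors $e_a$, say with $he_a=h_ae_a$. Since $\fr k'$ is compactly
embedded, it is fixed pointwise by a Cartan involution $\theta$ of $\fr s$, and then
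$\theta e_a=\pm e_a$. From $1=h_a\kappa(e_a,\bar e_a)$ we see that $h_a>0$ exactly when
$\theta e_a=-e_a$. Suppose $\Psi(e_a,e_b,e_c)\ne0$. Invariance under $\zeta$ gives $h_a+h_b+h_c=0$, and
invariance under $\theta$ shows that an even number of these three terms are positive. So exactly two
are positive.

{\it Step 3 : the simple ideals.} Number the ideals so that $[E_j,E_j]\ne0$ precisely for
$1\le j\le p$, and fix such a $j$. The positive and negative subspaces $E_j^\pm$ of $h$ on $E_j$ are both
non-zero. Moreover $[E_j^+,\bar E_j^-]=0$, since this space lies in $\fr k'_\C$ and $\theta=-1$ on it.
By step 2,
$$E_j^-,\quad\bar E_j^+,\quad(\fr k_j)_\C,\quad E_j^+,\quad\bar E_j^-$$
are the pieces of degree $-2,\dots,2$ of a grading of $(\fr s_j)_\C$. This proves (iv).

The Cartan decomposition of $\fr s_j$ is $\fr l\oplus\fr p$, where
$$\fr p=(E_j^+)_\R,\qquad\fr w=(E_j^-)_\R,\qquad\fr l=\fr k_j\oplus\fr w.$$
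As $\fr s_j$ is simple and non-compact, $\fr l$ acts faithfully and irreducibly on $\fr p$. Consequently
\begin{equation}\label{ideal}
\text{no non-zero ideal of $\fr l$ annihilates a non-zero vector of $\fr p$.}
\end{equation}
By faithfulness $[X,E_j^+]\ne0$ for $0\ne X\in E_j^-$. By \eqref{ideal}, applied to the ideal
$\fr w+[\fr w,\fr w]$, we have $[X,E_j^-]\ne0$ for $0\neq X\in E_j^+$. This completes (iii).

Elements of $E'$ map $F$ to $\bar F$ and kill $\bar F$, so $[E',E']$ acts trivially on $F\oplus\bar F$. By
simplicity, so do $\fr s_1,\dots,\fr s_p$. Let $E_B$ be the sum of the $E_j$ for which $\fr s_j$ acts
non-trivially on $F_\R$. Let $E_F$ be the orthogonal complement in $F$ of the common kernel of the
$\beta_X$, and $E_0$ the orthogonal complement of $E_B\oplus E_F\oplus E_S$. The sum of the ideals which
act non-trivially acts faithfully, and (i) follows.

The first part of (ii) is $[F,\bar E]=0$. For the second, note that $(E_B)_\R$ generates a sum of simple
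ideals, so no non-zero element of this sum commutes with $(E_B)_\R$. If $R^0(E_B,\bar Y)E_B=0$, this
gives first $[E_B,\bar Y]=0$ and then, as $[\bar E_B,\bar Y]=0$, also $Y=0$.
\end{pf}

It remains to determine $R^1$, which measures the failure of $M$ to be locally $3$-symmetric.

\begin{pro}\label{par}
Near $o$, the manifold $M$ is the product of factors tangent to $E_0$, $E_B\oplus E_F$ and
$E_1,\dots,E_p$. The first is K\"ahler, and $R=R^0$ on the second. Each of the others is locally a
twistor space or a flag domain of depth two.
\end{pro}
\begin{pf}
The splitting comes from lemma \ref{split}, (i). By lemma \ref{split}, (ii), $R^1$ is the sum of its
restrictions to $E_0$, $E_B$, $E_F$ and the $E_j^\pm$.

An endomorphism in $R^1(E_B,\bar E_B)$ kills $E_F$ and preserves $\beta$. It therefore vanishes, as
$\beta$ is injective. An endomorphism $\xi\in R^1(E_F,\bar E_F)$ kills $E_B$, so
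$\beta_X(V,\xi W)=-\beta_X(W,\xi V)$ for $X\in E_B$ and $V,W\in E_F$. On the other hand \eqref{b3} gives
$R^1(W,T(X,V))=R^1(V,T(X,W))$. By pair symmetry this reads $\beta_X(V,\xi W)=\beta_X(W,\xi V)$. Hence
$\xi=0$, and $R=R^0$ on the second factor.

We may now assume $E=E_j$, and use the notation of step 3 above. If $R^1\equiv0$, then $T$ and $R$ are
parallel and agree at $o$ with those of a flag domain. A connection with parallel torsion and curvature
is locally determined by their values at one point \cite[VI.7.4]{KN}. The resulting local affine map
preserves the parallel tensors $g$ and $J$, and we are done.

Suppose that $R^1\neq0$ at some point, and transport it to $o$. The endomorphisms $R^1(\fr w,\fr w)$ kill
$\fr p$, hence also $\fr w=T(\fr p,\fr p)$. So $R^1$ lives on $\fr p$ and its values kill $\fr w$. These
values belong to $\fr k$, which acts on $\fr s_j$ by derivations and kills $\zeta_j$. Thus $R^1$ is an
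algebraic curvature tensor on the Euclidean space $(\fr p,\kappa)$, and its values commute with the ideal
$$\fr c=\fr w+[\fr w,\fr w]+\R\zeta_j$$
of $\fr l$. Decompose $\fr p=\bigoplus\fr p_i$ orthogonally into irreducible modules for the Lie algebra
generated by the values of $R^1$, with $R^1(\fr p_1,\fr p_1)\ne0$. By lemma \ref{split}, (ii), $\fr p_1$
is isomorphic to no other summand. Hence $\fr c$ preserves $\fr p_1$. By Schur's lemma it acts there by
imaginary elements of $\R$, $\C$ or $\mathbb H$. Since $\fr l$ is compact, the kernel of this action is
an ideal of $\fr l$, so it is zero by \eqref{ideal}. But $\dim\fr c\geq\dim\fr w+1\ge3$. Therefore
$\dim\fr w=2$, and $\fr c=\fr w\oplus\R\zeta_j$ acts on $\fr p_1$ as the imaginary quaternions. The
$\fr c$-isotypic components of $\fr p$ are $\fr l$-invariant, so the same is true on all of $\fr p$. In
particular $h$ is a positive scalar $\lambda$ on $E_j^+$, and on $\fr p$ we have $g=\lambda\kappa$ and
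$J=\lambda^{-1}\ad\zeta_j$.

Let $\mathcal P$, $\mathcal W$ and $\mathcal Q\subseteq\fr{so}(\mathcal P)$ be the parallel bundles
defined by $\fr p$, $\fr w$ and $\ad\fr c$. Define a parallel $\mathcal Q$-valued $1$-form by
$\varphi_w=-T(w,\cdot)$ for $w\in\mathcal W$ and $\varphi_x=0$ for $x\in\mathcal P$. The connection
$\hat D=D+\varphi$ on $\mathcal P$ preserves $g$ and $\mathcal Q$. As $T(\mathcal W,\mathcal W)=0$, the
distribution $\mathcal W$ is integrable. Moreover $\hat D_wx$ is the $\mathcal P$-component of $[w,x]$.
Hence $g|_{\mathcal P}$ and $\mathcal Q$ descend to the local leaf space $Q$ of $\mathcal W$. Since
$T(\mathcal P,\mathcal P)\subseteq\mathcal W$, the connection $\hat D$ is the pull-back of the
Levi-Civita connection of $Q$. For $x,y\in\mathcal P$ its curvature is
$$R(x,y)+\varphi_{T(x,y)}=-\ad[x,y]+R^1(x,y),$$
the bracket being that of $\fr s_j$. The first term on the right is the curvature tensor of an
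irreducible symmetric space of non-compact type, and it is $\fr c$-invariant. The second commutes with
$\mathcal Q$, so it is Ricci-flat and vanishes on $\mathcal Q$. Thus $Q$ is quaternionic K\"ahler of
negative scalar curvature, also when $\dim Q=4$.

Finally, $m\mapsto J_m|_{\mathcal P}$ maps $M$ to the twistor space of $Q$. We have $\hat D_xJ=0$ for
$x\in\mathcal P$. So the differential of this map sends $\mathcal P$ isometrically onto the horizontal
space, and $J$ to the tautological structure. For $w\in\mathcal W$ we have $\hat D_wJ=2\varphi_wJ$ and
$\varphi_{Jw}=\varphi_wJ$. So $\mathcal W$ is sent onto the vertical plane by a similarity, whose ratio is
constant because $\varphi$ is parallel. The almost K\"ahler structure of $M$ is therefore locally that of
the twistor space.
\end{pf}

\section{Special $\AK_3$-manifolds}
We turn to the factor on which the torsion need not be parallel. The following notion is from
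\cite{N3}.
\begin{defi}
An $\AK_3$-manifold is special if $H$ has constant rank and $T(\V,\V)=0$.
\end{defi}
In this section $M$ is special. The only component of $N$ is then $\gamma$, the forms $\gamma_X$ have no
common kernel in $\V$, and the leaves of $\V_\R$ are K\"ahler. We denote their curvature by $R^\V$.

Let $\tD$ be the connection obtained by projecting $D$ onto $H$ and $\V$. Since $D_{\bar X}N=0$, the
operators $D_{\bar X}$ preserve $H$, and so the operators $D_X$ preserve $\V$. In view of lemma
\ref{leaf}, the only differences between $D$ and $\tD$ on $E$ are
$$D_XY=\tD_XY+A_XY,\qquad D_{\bar X}V=\tD_{\bar X}V-A_X^*V\qquad(X,Y\in H,\ V\in\V).$$
Here $A_X:H\to\V$ is the configuration tensor of \cite{N2,N3}, and $A_X^*$ is its Hermitian adjoint. By
the Gauss equation, the curvature $\tilde R$ of $(\V,\tD)$ equals the $\V$-block of $R$, except that the
term $A_XA_Y^*$ is added on pairs $(X,\bar Y)\in H\times\bar H$. In particular $\tilde R$ has type $(1,1)$.

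\begin{lema}\label{A}
For $X,Y,Z\in H$ and $V,W\in\V$ we have :\\
(i) $\gamma_X(A_YZ,V)=\gamma_Y(A_XZ,V)$; in particular $\gamma_X=0$ implies $A_X=0$;\\
(ii) $D_VA=0$;\\
(iii) $R(V,\bar W)X=-A_U^*V$, where $U=A_X^*W$;\\
(iv) $R(X,\bar Y,V,\bar W)=R(V,\bar W,X,\bar Y)+\la T(X,V),T(\bar Y,\bar W)\ra$;\\
(v) $\tilde R(X,\bar V)=0$ and $\tD_XR^\V=\tD_{\bar X}R^\V=0$.
\end{lema}
\begin{pf}
As $N(\cdot,\cdot,Z)=0$, we have $(D_XN)(\cdot,\cdot,Z)=-N(\cdot,\cdot,A_XZ)$. Now (i) is \eqref{b2} for
the triple $X,Y,V$ and last argument $Z$.

The $H$-component of $[V,X]$ is $D_VX$. So the $\V$-component of $R(V,X)Y=0$ is (ii).

By \eqref{b1}, $R(V,\bar W)X$ is the $H$-component of $R(X,\bar W)V$, which is that of
$-D_{[X,\bar W]}V$. The $\bar H$-component of $[X,\bar W]$ is $-\bar U$, and (iii) follows.

For (iv), use \eqref{b1} to exchange $X$ and $V$, and then \eqref{b1c} to exchange $\bar Y$ and $\bar W$.

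By lemma \ref{leaf}, $R$ vanishes when one of its four arguments is in $H_\R$ and the others are in
$\V_\R$. This gives $\tilde R(X,\bar V)=0$. It also shows that the $\V$-block of $(D_VR)(X,\bar W)$
vanishes, and that the $\V$-block of $(D_XR)(V,\bar W)$ is $(\tD_XR^\V)(V,\bar W)$. Thus (v) follows from
\eqref{b4} and conjugation.
\end{pf}

The next statement is the main result of the section. It takes the place of the Weitzenb\"ock formula of
\cite[proposition 3.2]{N2}, which is proved for symmetric $A$.

\begin{pro}\label{flat}
On a special $\AK_3$-manifold, $R(V,\bar W)=0$ for all $V,W\in\V$.
\end{pro}
\begin{pf}
{\it Step 1 : the leaves are products of surfaces.} By \eqref{b3}, $R(W,T(X,V))=R(V,T(X,W))$ for
$X\in H$. By pair symmetry of $R^\V$, every value $\xi$ of $R^\V$ satisfies
\begin{equation}\label{sym}
\gamma_X(V,\xi W)=\gamma_X(\xi V,W)\qquad\text{for all }X\in H,\ V,W\in\V.
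\end{equation}
As $\gamma$ is parallel along a leaf, the Ambrose--Singer theorem extends \eqref{sym} to the holonomy
algebra of the leaf. A commutator of two solutions of \eqref{sym} is skew for all $\gamma_X$, so it
vanishes if it is also a solution. Hence the holonomy algebra is abelian, and the leaf is locally a
product of Riemann surfaces. Thus
$$R^\V(V,\bar W)=\sum_j\mu_j\la\pi_jV,\bar W\ra\pi_j,\qquad\mu_j\neq0,$$
where the $\pi_j$ are the projections onto mutually orthogonal lines.

Suppose that $R^\V\not\equiv0$, and restrict to a small open set where the number of terms is maximal.
The $\pi_j$ are the minimal idempotents of the image of $R^\V$, which has constant rank, so they are
smooth. Let $L$ be the image of $\pi_1$ and $\mu=\mu_1$. The line bundle $L$ is parallel along the
leaves. By lemma \ref{A}, (v), it is $\tD$-parallel in all directions, and $d\mu$ vanishes on $H_\R$.

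{\it Step 2 : a section of $L^5$.} Let $V$ be a unit section of $L$. Taking $\xi=\pi_1$ in \eqref{sym}
gives $\gamma_X(L,L^\perp)=0$. So the linear form $\phi(X)=\gamma_X(V,V)$ on $H$ is nowhere zero. Put
$a(X,Y)=\la A_XY,\bar V\ra$. By lemma \ref{A}, (i), $a=\phi\otimes\alpha$ for some $\alpha\in H^*$. Let
$\xi=R(V,\bar V)$. Since $\xi$ annihilates $N$ and $\xi V=\mu V$, we have $\phi(\xi X)=-2\mu\phi(X)$. Lemma
\ref{A}, (iii) gives
$$\la\xi X,\bar Y\ra=-(\alpha,\phi)\,\phi(X)\overline{\alpha(Y)},$$
where $(\cdot,\cdot)$ is the Hermitian product of $H^*$. This form is Hermitian and non-zero, so
$\alpha=c\phi$. Comparing the two formulas, we obtain
$$a=c\,\phi\otimes\phi,\qquad 2\mu=|c|^2|\phi|^4.$$
Invariantly, $\phi$ is a section of $H^*\otimes L^{-2}$ and $a$ is a section of
$H^*\otimes H^*\otimes L$, so $c$ is a section of $L^5$. Now $\phi$ is parallel along the leaves, and
$D_Va=0$ by lemma \ref{A}, (ii). Therefore
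$$D_Vc=0,\qquad D_{\bar V}c=zc,\qquad\text{where }z=\bar V(\log\mu).$$

{\it Step 3 : a contradiction.} The section $Z=zV$ of $L$ does not depend on the choice of $V$. At any
given point we may arrange $\tD V=0$. At that point, for every section $X$ of $H$,
$$[V,\bar V]=0,\qquad[X,\bar V]\in H\oplus\bar H,\qquad[X,V]+\phi(X)\bar V\in H.$$
There $5\mu c=R(V,\bar V)c=(Vz)c$ and $Xz=[X,\bar V](\log\mu)=0$. Since the point is arbitrary,
$$\tD_VZ=5\mu V,\qquad\tD_XZ=0$$
everywhere. Computing in the same way, and using that $\tilde R$ has type $(1,1)$, we find
$0=\tilde R(X,V)Z=\phi(X)\tD_{\bar V}Z$. So $\tD_{\bar V}Z=0$ everywhere. Then
$$\mu Z=\tilde R(V,\bar V)Z=-5(\bar V\mu)V=-5\mu Z.$$
Hence $Z\equiv0$, which contradicts $\tD_VZ=5\mu V$. We conclude that $R^\V=0$.

{\it Step 4 : the action on $H$.} Let $H_0=\{X\in H:\gamma_X=0\}$. The operator $R(V,\bar W)$ kills $\V$
and annihilates $\gamma$, so it maps $H$ into $H_0$. Its adjoint $R(W,\bar V)$ kills $H_0$, by lemma
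\ref{A}, (i) and (iii). Hence it vanishes.
\end{pf}

\begin{pro}\label{A0}
If $H_\R$ is integrable, or if $N_J$ is non-degenerate, then $A=0$.
\end{pro}
\begin{pf}
Let $X\in H$, $V\in\V$ and $U=A_X^*V$. By proposition \ref{flat} and lemma \ref{A}, (iii), $A_U^*V=0$. If
$H_\R$ is integrable then $A$ is symmetric, since $T(H,H)=0$. In that case
$|U|^2=\la A_XU,\bar V\ra=\la A_UX,\bar V\ra=0$.

In general, consider the closed $(1,1)$-form $\sigma=\tr_\V\tilde R$. By proposition \ref{flat} and lemma
\ref{A}, (iv) and (v), its kernel contains $\V_\R$, and
$$\sigma(Y,\bar Y)=|\gamma_Y|^2+|A_Y|^2\qquad(Y\in H).$$
The $H$-component of $[V,\bar Y]$ is $A_Y^*V$. So $d\sigma(V,\bar X,\bar U)=0$ reads
$$\sigma(U,\bar U)=\sigma(A_U^*V,\bar X)=0.$$
Thus $\gamma_U=0$, that is $T(U,\cdot)=0$. If $N_J$ is non-degenerate, this forces $U=0$.
\end{pf}

\begin{pro}\label{norm}
A special $\AK_3$-manifold with $A=0$ is locally isomorphic to some $M(B,\tau)$.
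\end{pro}
\begin{pf}
Here $H$ and $\V$ are $D$-parallel, and $H_\R$ is integrable with K\"ahler leaves. Let $x$ and $v$ be
sections of $H_\R$ and $\V_\R$. Then
$$[x,v]=\big(D_xv-T(x,v)\big)-D_vx$$
is the decomposition of $[x,v]$ along $\V_\R\oplus H_\R$. It follows that the restrictions of $g$ and $J$
to $H_\R$ descend to a K\"ahler structure on the local leaf space $B$ of $\V_\R$.

Define a $1$-form $S$ with values in the endomorphisms of $\V_\R$ by $S_x=T(x,\cdot)$ and $S_v=0$. Its
values are symmetric and anticommute with $J$, so the connection $D'=D-S$ on $\V_\R$ preserves $\omega$.
We claim that $D'$ is flat. Along $H_\R$ it is the Bott connection of that foliation. Along $\V_\R$ it is
flat by proposition \ref{flat}. Its mixed curvature is
$$R(x,v)-(D_xS)_v+(D_vS)_x-S_{T(x,v)}+[S_x,S_v].$$
The first term vanishes on $\V_\R$ by lemma \ref{A}, (v), the third by lemma \ref{leaf}, and the others
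because $S$ vanishes on the parallel bundle $\V_\R$.

Choose a local $D'$-parallel symplectic frame of $\V_\R$. Its vector fields commute with each other and
with the lifts to $H_\R$ of vector fields on $B$. Flowing a leaf of $H_\R$ along them identifies $M$
locally with $B\times\R^{2k}$, in such a way that $H_\R=TB$, $\omega=\omega_B+\omega_0$ and $D'=d$. Since
$D'_vJ=0$, the restriction of $J$ to $\V_\R$ is a map $\tau:B\to\fr H_k$. Finally, $DJ=0$ gives
$S=\frac12(d\tau)\tau$, and $T(Jx,v)=T(x,Jv)$ says that $\tau$ is holomorphic.
\end{pf}

\begin{rema}\label{r1}
The K\"ahler nullity need not be integrable. View $\fr H_2$ as the Siegel upper half-space, and for small
$b\in\C$ take
$$\tau(b)=i\,\mathrm{Id}+\begin{pmatrix}b&b^2/2\\ b^2/2&b^3/3\end{pmatrix}.$$
As $\tau'$ has rank one, $\V$ is a line. If $A$ vanished, $\V_\R$ would be a constant plane in $\R^4$, and
$\tau$ would be constant on its symplectic complement. This is impossible, because
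$\det(\tau(b)-\tau(0))=b^4/12$.
\end{rema}

\section{Proof of theorems 1.1, 1.2 and 1.3}
We first separate the two situations studied above. The following splitting is
\cite[theorem 1.1]{N3}. We give a different proof, which applies section 3 to the leaves of $\V_\R$.

\begin{pro}\label{red}
Near each point of a dense open subset, an $\AK_3$-manifold is the product of a special
$\AK_3$-manifold and an almost K\"ahler manifold with parallel torsion and zero K\"ahler nullity.
\end{pro}
\begin{pf}
We may assume that $H$ has constant rank. At a given point, proposition \ref{alg} applied to the leaf of
$\V_\R$ yields
$$\V=E_0\oplus E_B\oplus E_F\oplus E^+\oplus E^-.$$
These five summands are preserved by the curvature of the leaf. Fix $X\in H$. For $V\in\V$ write
$\hat V=T(\bar X,\bar V)\in\V$, so that $\gamma_X(V,W)=0$ exactly when $\hat V$ is orthogonal to $W$.
Equation \eqref{b3} and lemma \ref{leaf}, (iii) give, for $U,U',V,W\in\V$,
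\begin{equation}\label{key}
R(V,T(X,W),U,\bar U')-R(W,T(X,V),U,\bar U')=\overline{N\big(T(\bar V,\bar W),\hat U,U'\big)}.
\end{equation}
The vectors $T(\bar V,\bar W)$ span $E_F\oplus E_S$. Hence, whenever $U$ and $U'$ lie in different
summands,
$$N(Y,\hat U,U')=0\qquad\text{for all }Y\in E_F\oplus E_S.$$
We use this three times, together with proposition \ref{alg}, (i) and (iii).
\begin{itemize}
\item For $U\perp E^+$, $U'\in E^+$ and $Y\in E_S$ it gives $\hat U\perp E_S$.
\item For $U\in E^+$, $U'\in E^-$ and $Y\in E^+$ it gives $\hat U\perp E^+$.
\item For $U\perp E_F$ and $U',Y\in E_F$ it gives $\hat U\perp E_B$.
\end{itemize}
Since $\gamma_X$ is symmetric, the first two items show that $\gamma_X(\V,E_S)=0$.

Now take $V\in E_F$ and $W,U,U'\in E_B$ in \eqref{key}. The right hand side vanishes. By proposition
\ref{par} and proposition \ref{alg}, (ii), so does the first term, and the vanishing of the second gives
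$\hat V\perp E_B$. With the third item we get $\gamma_X(\V,E_B)=0$ for all $X$. As also
$N(\V,\V,E_B)=0$, it follows that $E_B\subseteq H\cap\V=0$. Then $E_F=0$ too.

Thus $\V=E_0\oplus E_S$, and $N$ is the sum of its restrictions to $E_S$ and $E_0\oplus H$. Since
$E_0=\{V\in\V:T(V,\V)=0\}$, these are smooth subbundles near each point of a dense open set. Let $V,W$ be
sections of $E_S$ and $U$ a section of $E_0\oplus H$. For every vector $x$,
$$(D_xN)(V,W,U)=-N(V,W,D_xU).$$
The left hand side vanishes for $x\in\bar E$ by the $\AK_3$ condition, and for $x\in E$ by \eqref{b2} and
lemma \ref{leaf}. So $D_xU\perp E_S$, by proposition \ref{alg}, (iii). The decomposition is therefore
$D$-parallel, and lemma \ref{split}, (i) applies. The factor tangent to $E_0\oplus H$ is special. The
factor tangent to $E_S\subseteq\V$ has parallel torsion and zero K\"ahler nullity.
\end{pf}

\begin{pf}[Proof of theorem \ref{t2}]
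Apply proposition \ref{red}, and call $M_0$ the special factor. The other factor has zero K\"ahler
nullity, so in its decomposition $E_0=E_B=0$, and hence $E_F=0$. By proposition \ref{par} it is locally
$M_1\times\dots\times M_p$. Claim (i) follows from proposition \ref{flat}, and (ii) from propositions
\ref{A0} and \ref{norm}. The converse was seen in section 2.
\end{pf}

\begin{pf}[Proof of theorem \ref{t1}]
The products in the statement are in $\AK_2$ by section 2. Conversely, let $M$ be in $\AK_2$. We first
recover the result of \cite{N2} that $DT=0$. By proposition \ref{red} and continuity we may assume for
this that $M$ is special. By \eqref{g2}, $(D_XN)(\cdot,\cdot,Y)$ is symmetric in $X,Y\in E$. So it
vanishes if $X$ or $Y$ is in $\V$. For $X,Y\in H$ it equals $-N(\cdot,\cdot,A_XY)$. Hence $A$ is symmetric
and $H_\R$ is integrable. By proposition \ref{A0}, $A=0$, and so $DT=0$.

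Proposition \ref{par} now applies at every point of $M$. The factor tangent to $E_0\oplus E_B\oplus E_F$
is special, and its bundle $H=E_0\oplus E_B$ is parallel. By proposition \ref{norm} it is locally some
$M(B,\tau)$, and $\tau$ is totally geodesic by lemma \ref{model}.
\end{pf}

\begin{rema}
Compact $\AK_3$-manifolds of dimension $4$ are K\"ahler \cite{AAD2}. In dimension $6$ they need not even
be in $\AK_2$. Let $\Gamma\subset SL(2,\R)$ be a torsion-free cocompact lattice coming from a rational
quaternion algebra. It preserves a lattice $\Lambda\subset\R^2\oplus\R^2$, as in Kuga's families of
abelian surfaces. Let $\tau:B=\fr H_1\to\fr H_2$ be the diagonal map. Give $B$ a $\Gamma$-invariant
conformal metric of non-constant curvature. Then $|d\tau|$ is not constant, so $\tau$ is not totally
geodesic. The compact manifold $M(B,\tau)/(\Gamma\ltimes\Lambda)$ is therefore in $\AK_3$ but not in
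$\AK_2$.
\end{rema}

For theorem \ref{t3} we need the Riemannian Ricci tensor, which is $J$-invariant in the class $\AK_3$.
Define Hermitian endomorphisms $r,s,P,C$ of $E$ by
\begin{align*}
\la rX,\bar Y\ra&=\sum_bR(X,\bar Y,e_b,\bar e_b),&
\la PX,\bar Y\ra&=\sum_{a,b}N(X,e_a,e_b)\overline{N(Y,e_a,e_b)},\\
\la sX,\bar Y\ra&=\sum_bR(e_b,\bar e_b,X,\bar Y),&
\la CX,\bar Y\ra&=\sum_{a,b}N(X,e_a,e_b)\overline{N(Y,e_b,e_a)}.
\end{align*}

\begin{lema}\label{ric}
On an $\AK_3$-manifold, $\Ric=r-2C=s-P$.
\end{lema}
\begin{pf}
We have
$$\Ric(X,\bar Y)=\sum_bR^g(e_b,\bar Y,X,\bar e_b)+\sum_bR^g(\bar e_b,\bar Y,X,e_b).$$
By \eqref{g1} the second sum is $-\la PX,\bar Y\ra$. Put $t=\sum_bR(e_b,\bar Y,X,\bar e_b)$. By \eqref{RR}
and \eqref{cy} the first sum is
$$t+\sum_{a,b}N(X,e_a,e_b)\overline{N(e_b,e_a,Y)}=t+\la(P-C)X,\bar Y\ra.$$
So $\Ric(X,\bar Y)=t-\la CX,\bar Y\ra$. Finally \eqref{b1} gives $t=\la(r-C)X,\bar Y\ra$, while
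\eqref{b1c} and \eqref{cy} give $t=\la(s+C-P)X,\bar Y\ra$.
\end{pf}

\begin{pf}[Proof of theorem \ref{t3}]
(i) We show first that none of the factors $M_j$, $j\ge1$, of theorem \ref{t2} is Einstein. The trace of
\eqref{b3} is $\cyc\,N(X,Y,rZ)=0$. If the metric were Einstein, lemma \ref{ric} and \eqref{cy} would give
$\cyc\,N(X,Y,CZ)=0$. We use the basis of root vectors from the proof of proposition \ref{alg}, and write
$\Psi_{abc}=\Psi(e_a,e_b,e_c)$. Being $K$-invariant, $C$ is diagonal in this basis, with eigenvalues
$$C_a=-\sum_{b,c}h_bh_c|\Psi_{abc}|^2.$$
We have $h_ah_bh_c<0$ whenever $\Psi_{abc}\ne0$, so $h_aC_a>0$ for all $a$. The equation above reads
$(h_aC_a+h_bC_b+h_cC_c)\Psi_{abc}=0$. It forces $\Psi=0$, a contradiction.

An Einstein $\AK_3$-manifold is therefore special near each point of a dense open set. For $V\in\V$ we
have there $\la rV,\bar V\ra=0$, by proposition \ref{flat}. Also $\la CV,\bar V\ra=0$, since
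$N(V,\cdot,\cdot)\in H^*\otimes\V^*$. Thus $\Ric(V,\bar V)=0$. If the scalar curvature is not zero, then
$\V=0$ on a dense set, and $M$ is K\"ahler.

(ii) Let $f=|N|^2=\tr P$ and $\Delta=\tr\nabla d$. Since $\eta$ and $T$ vanish on pairs of vectors of
opposite type, $\Delta f=2\sum_bD^2_{\bar e_b,e_b}f$. From $D_{\bar X}N=0$ and the Ricci identity we get
$$\sum_bD^2_{\bar e_b,e_b}N=N(s\cdot,\cdot,\cdot)+N(\cdot,s\cdot,\cdot)+N(\cdot,\cdot,s\cdot).$$
Here $s=\Ric+P\ge P\ge0$. Taking the Hermitian product with $N$, we obtain
$$\tfrac12\Delta f\ \ge\ \sum_b|D_{e_b}N|^2+2\tr(Ps)\ \ge\ 2\tr P^2\ \ge\ \tfrac2nf^2.$$
We conclude as in \cite{CY}, by the Omori--Yau maximum principle \cite{Ya}. It states that on a complete
manifold with Ricci curvature bounded below, a smooth function $w$ bounded below has a minimising
sequence along which $|dw|\to0$ and $\liminf\Delta w\ge0$. For $w=(1+f)^{-1/2}$ we have
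$$\frac{2f^2}{n(1+f)^2}\le\tfrac12w^4\Delta f=3|dw|^2-w\Delta w.$$
Along the sequence $f$ tends to $\sup f$, so $\sup f=0$.

(iii) The projections onto the eigenbundles of $\Ric$ are $\nabla$-parallel and commute with $J$. So they
commute with $\eta$ and are $D$-parallel. By \eqref{cy}, $N$ is the sum of its restrictions to the
eigenbundles. By lemma \ref{split}, (i), $M$ is then locally a product of locally symmetric Einstein
$\AK_3$-manifolds. Those of non-zero scalar curvature are K\"ahler by (i). A Ricci-flat locally symmetric
space is flat, and then $T=0$ by \eqref{g1}.
\end{pf}

\end{document}
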